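\documentclass[12pt,oneside,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\SO}{SO}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Isotropic cylinder packings]{Isotropic packings of infinite cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a packing of $\R^3$ by congruent infinite circular cylinders
which has positive density and whose axes are equidistributed over all
directions, uniformly in large balls. We obtain such packings in every
$\R^n$, $n\ge3$, and a planar gas of hard discs with Maxwellian velocities
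in which no collision ever occurs.
\end{abstract}

\maketitle

\section{Introduction and main results}

A.~Bezdek and W.~Kuperberg \cite{BK} proved that a packing of $\R^3$ by
congruent infinite circular cylinders has density at most $\pi/\sqrt{12}$,
the value attained by parallel cylinders. K.~Kuperberg \cite{Ku} found a
packing of positive density in which no two cylinders are parallel. Denser
examples were given in \cite{GP,IL,El}. There are also periodic packings
with several directions, see \cite{OA}.

All the examples known to us have orientational order: either only finitely
many directions occur, or neighbouring axes are almost parallel far from the
origin. This is what the physics of long rods predicts. Hard rods of aspect
ratio $\alpha$ align when their density exceeds a constant times $1/\alpha$
\cite{On}, and their random isotropic packings have density of the same
order \cite{Ph}. One is led to ask whether a packing of infinite cylinders
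which looks isotropic in every large region must have density zero. We have
not seen this question in print in precisely this form, but the work just
quoted leaves it open. Here we show that the answer is negative.

We write $B(x,R)$ for the open ball, $|\cdot|$ for length or volume,
$\sigma$ for the normalized measure on a unit sphere, and $e_\ell$ for a unit
vector parallel to the line $\ell$. A family $\cL$ of lines in $\R^n$ is
called \emph{isotropic with intensity} $\rho$ if for every even continuous
function $\Phi$ on $S^{n-1}$,
\begin{equation}\label{iso}
\lim_{R\to\infty}\frac1{|B(x,R)|}\sum_{\ell\in\cL}\Phi(e_\ell)\,
|\ell\cap B(x,R)|=\rho\int\Phi\,d\sigma
\end{equation}
uniformly in $x\in\R^n$. The uniformity rules out families whose direction
merely turns slowly from place to place.

\begin{theorem}\label{t1}
There is an isotropic family $\cL$ of lines in $\R^3$, with intensity
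$\rho>0$, such that
\begin{equation}\label{sep}
\dist(\ell,\ell')\cdot\sin\angle(\ell,\ell')>3,\qquad
\ell,\ell'\in\cL,\ \ell\ne\ell'.
\end{equation}
In addition, there is $C$ such that for all $x\in\R^3$ and $R\ge C$, every
direction makes an angle at most $C/R$ with some line of $\cL$ meeting
$B(x,R)$.
\end{theorem}

Thus the cylinders of radius $1$ around these lines form a packing of density
$\pi\rho$, and no two of them are parallel. By \eqref{sep}, the directions of
the lines meeting any ball of radius $R$ are $1/R$-separated, while by the
last assertion they are $C/R$-dense. The dependence on the angle in
\eqref{sep} is best possible, see Remark~\ref{rsharp}.

\begin{theorem}\label{t2}
For every $n\ge3$ there is an isotropic family of lines in $\R^n$ with
positive intensity and with mutual distances at least $3$. If $n$ is odd, it
can be chosen so that no two lines are parallel.
\end{theorem}

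If one coordinate in $\R^3$ is read as time, then lines are trajectories of
free particles in the plane, and we get the following statement.

\begin{theorem}\label{t3}
Let $h$ be a continuous probability density on $\R^2$ such that
$(1+|u|^2)^2h(u)$ is bounded, for instance a Maxwellian. There are
$\kappa>0$, points $\xi_j\in\R^2$ and pairwise distinct velocities
$u_j\in\R^2$ such that
$$
|(\xi_j+tu_j)-(\xi_k+tu_k)|>3,\qquad j\ne k,\ t\in\R,
$$
and, for every bounded Jordan measurable $E\subset\R^2$,
$$
\lim_{R\to\infty}\frac{\card\{j:\ u_j\in E,\ \xi_j+tu_j\in B(x,R)\}}{\pi R^2}
=\kappa\int_Eh(u)\,du
$$
uniformly in $x\in\R^2$ and $t\in\R$.
\end{theorem}

The family $\cL$ is explicit. Its lines correspond to the solutions of one
quadratic equation in $\mathbb Z[\sqrt2]$. Over $\R$ the quadratic form is
Pl\"ucker's, so it measures how far two lines are from meeting. Its Galois
conjugate is definite, and this keeps it away from zero on the differences
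of solutions. The translations of $\R^3$ form a horospherical subgroup of the
orthogonal group of the form, which accounts for \eqref{iso}.

The tools are classical: the axis of a screw \cite{Ba}, cocompact arithmetic
groups \cite{Bo}, the Siegel--Veech mean value formula \cite{Ve2}, and the
thickening argument of Margulis \cite{Ma}. The idea of obtaining
exceptional stationary systems of lines from lattices goes back to
Kallenberg's counterexample \cite{Ka} to Davidson's conjecture on line
processes in the plane.

\subsection*{Outline of the paper}
In Section~\ref{s2} we define the lines and prove
Proposition~\ref{psep}, which gives \eqref{sep}. In Section~\ref{s3},
Lemmata~\ref{lmean} and \ref{lhoro} lead to a uniform counting result,
Proposition~\ref{pcount}. We derive the three theorems from it and end with
some remarks.

\section{A separation result}\label{s2}

We write the points of $\R^6$ as $p=(v,m)$, $v,m\in\R^3$, and set
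$$
Q(p)=v\cdot m,\qquad Y=\{p\in\R^6:Q(p)=1\}.
$$
If $p\in Y$, then $v\ne0$ and $m-v/|v|^2$ is orthogonal to $v$. Hence
\begin{equation}\label{axis}
\ell(p)=\Bigl\{y\in\R^3:\ m=y\times v+\frac{v}{|v|^2}\Bigr\}
\end{equation}
is a line parallel to $v$. The vector $v\ne0$ and the point $y$ of $\ell(p)$
lying in $v^\perp$ serve as coordinates on $Y$.

Let $G$ be the identity component of the orthogonal group of $Q$. It contains
the maps
\begin{align*}
\tau_x(v,m)&=(v,m+x\times v),& &x\in\R^3,\\
d_A(v,m)&=(Av,(A^{T})^{-1}m),& &\det A>0.
\end{align*}
For $x\in\R^3$ and $A\in\SO(3)$ these maps preserve $|v|$, and
\begin{equation}\label{equiv}
\ell(\tau_xp)=\ell(p)+x,\qquad \ell(d_Ap)=A\ell(p).
\end{equation}
The group $G$ acts transitively on $Y$. Indeed, a suitable $\tau_x$ takes $p$
to $(v,v/|v|^2)$, and this point equals $d_A(e_1,e_1)$, where $A$ is $|v|$
times a rotation.

Now we introduce coordinates $a,b\in\R^3$ on $\R^6$ by
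$$
v=a+2^{1/4}b,\qquad m=a-2^{1/4}b,
$$
so that
$$
Q=|a|^2-\sqrt2\,|b|^2 .
$$
Let $\cO=\mathbb Z[\sqrt2]$ and
$$
P=\bigl\{p\in Y:\ a\in e_1+3\cO^3,\ b\in3\cO^3\bigr\}.
$$
This set contains the point $a=e_1$, $b=0$.

\begin{lemma}\label{larith}
If $p,p'\in P$ and $p\ne p'$, then $|Q(p-p')|\ge81/4$. In particular, bounded
subsets of $P$ are finite.
\end{lemma}

\begin{proof}
Denote by $*$ the automorphism $\sqrt2\mapsto-\sqrt2$ of $\cO$, acting on
vectors through the coordinates $a,b$. For $w\in\cO^6$ we have
$Q(w)^*=\|w^*\|^2$, where $\|(a,b)\|^2=|a|^2+\sqrt2\,|b|^2$ defines a
Euclidean norm. In particular, $\|p^*\|=\|(p')^*\|=1$.

Write $p-p'=3w$ with $w\in\cO^6\setminus\{0\}$. By the triangle inequality,
$$
0<Q(w)^*=\|w^*\|^2\le4/9.
$$
Thus $Q(w)Q(w)^*$ is a non-zero rational integer, and $|Q(w)|\ge9/4$.
Finally, $Q(p-p')=9Q(w)$.
\end{proof}

For $g\in G$ we define
$$
\cL_g=\bigl\{\ell(p):\ p=(v,m)\in gP,\ 1\le|v|\le2\bigr\}.
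$$
The family $\cL$ of Theorem~\ref{t1} is the one with $g$ equal to the
identity.

\begin{proposition}\label{psep}
Let $g\in G$, and let $p=(v,m)$ and $p'=(v',m')$ be distinct points of $gP$
with $|v|,|v'|\in[1,2]$. Then
$$
\dist(\ell(p),\ell(p'))\cdot\sin\angle(\ell(p),\ell(p'))\ge\frac{63}{16}.
$$
\end{proposition}

\begin{proof}
Take $y\in\ell(p)$ and $y'\in\ell(p')$. By \eqref{axis},
\begin{align*}
Q(p-p')&=2-v\cdot m'-v'\cdot m\\
&=2-(y-y')\cdot(v\times v')-\frac{v\cdot v'}{|v||v'|}
\Bigl(\frac{|v|}{|v'|}+\frac{|v'|}{|v|}\Bigr).
\end{align*}
The last term has modulus at most $5/2$. Since $g$ preserves $Q$,
Lemma~\ref{larith} gives
$$
|(y-y')\cdot(v\times v')|\ge\frac{81}4-2-\frac52=\frac{63}4 .
$$
The left hand side is the product of $|v||v'|\le4$, the distance between the
two lines, and the sine of the angle between them.
\end{proof}

In particular, distinct points $p,p'$ as above give non-parallel lines. Two
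lines of $\cL_g$ meeting a ball of radius $R$ are at distance less than $2R$,
so they make an angle larger than $1/R$. Therefore,
\begin{equation}\label{few}
\card\{\ell\in\cL_g:\ \ell\cap B(x,R)\ne\emptyset\}=O(R^2),\qquad R\ge1,
\end{equation}
with an absolute implicit constant.

\section{Equidistribution results}\label{s3}

Let $\Gamma$ consist of the elements of $G$ whose matrices in the coordinates
$a,b$ have entries in $\cO$ and are congruent to the identity modulo $3\cO$.
This is a group, and $\Gamma P=P$. We set $X=G/\Gamma$.

We rely on two known theorems. The first is due to Borel and Harish-Chandra
\cite{BHC} and to Mostow and Tamagawa \cite{MT}, see also \cite{Bo}:

\smallskip
{\it Let $q$ be a non-degenerate quadratic form over a real quadratic field
with ring of integers $\cO$, and suppose that the Galois conjugate of $q$ is
definite. Then $\SO(q,\cO)$ is a discrete cocompact subgroup of $\SO(q,\R)$.}
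\smallskip

Our $\Gamma$ has finite index in $\SO(Q,\cO)$. Hence $X$ is compact and
carries a $G$-invariant probability measure $\mu$. We normalize the Haar
measure of the unimodular group $G$ so that it projects locally to $\mu$.

The second theorem is that of Howe and Moore \cite{HM}:

\smallskip
{\it Let $G$ be a connected non-compact simple Lie group with finite centre,
let $\Gamma$ be a lattice in $G$, and let $F\in L^2(G/\Gamma,\mu)$. Then the
functions $w\mapsto F(gw)$ tend weakly to the constant $\int F\,d\mu$ as $g$
leaves the compact subsets of $G$.}
\smallskip

It applies here, since our $G$ is a linear group with Lie algebra
$\mathfrak{so}(3,3)\simeq\mathfrak{sl}_4(\R)$.

For $f\in C_c(Y)$ we set
$$
\widehat f(g\Gamma)=\sum_{p\in gP}f(p).
$$
By Lemma~\ref{larith}, only finitely many points of $P$ contribute when $g$
stays in a compact set. Thus $\widehat f\in C(X)$.

\begin{lemma}\label{lmean}
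There is $c>0$ such that, in the coordinates $v,y$ on $Y$,
$$
\int_X\widehat f\,d\mu=c\int_{\R^3\setminus\{0\}}\int_{v^\perp}
f(v,y)\,dy\,|v|\,dv,\qquad f\in C_c(Y).
$$
\end{lemma}

\begin{proof}
The left hand side is a positive $G$-invariant functional on $C_c(Y)$. It is
non-zero, because $P\ne\emptyset$ and $\mu$ has full support.

Every $(v,m)$ with $v\ne0$ can be written uniquely in the form
$m=y\times v+Qv/|v|^2$, $y\in v^\perp$, and then
$dv\,dm=|v|\,dv\,dy\,dQ$. The elements of $G$ preserve $Q$ and the Lebesgue
measure of $\R^6$. Hence they preserve the measure $|v|\,dv\,dy$ on $Y$. It
remains to recall that an invariant Radon measure on a homogeneous space is
unique up to a factor.
\end{proof}

The next lemma is a case of the unique ergodicity of horospherical actions on
compact quotients, compare \cite{Ve1}. We include the proof by Margulis'
method.

\begin{lemma}\label{lhoro}
Let $F\in C(X)$. Then, uniformly in $z\in X$,
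$$
\lim_{R\to\infty}\frac1{|B(0,R)|}\int_{B(0,R)}F(\tau_xz)\,dx=\int_XF\,d\mu .
$$
\end{lemma}

\begin{proof}
Set $s_R(v,m)=(R^{-1/2}v,R^{1/2}m)$. Then $s_R\in G$ and
$s_R\tau_xs_R^{-1}=\tau_{Rx}$. It suffices to show that for
$\psi\in C_c(\R^3)$,
\begin{equation}\label{goal}
\lim_{R\to\infty}\int_{\R^3}\psi(x)F(s_R\tau_xz)\,dx
=\int_{\R^3}\psi\,dx\int_XF\,d\mu
\end{equation}
uniformly in $z$. Indeed, we may then replace $z$ by $s_R^{-1}z$ and
approximate the indicator of the unit ball by $\psi$ in $L^1$.

Consider the closed subgroup $H$ of $G$ formed by the maps
$$
h_{A,y}(v,m)=\bigl(A(v+y\times m),(A^T)^{-1}m\bigr),\qquad
\det A>0,\ y\in\R^3 .
$$
It has dimension $12$ and meets $\{\tau_x\}$ only at the identity, while
$\dim G=15$. Hence $(h,x)\mapsto h\tau_x$ is a diffeomorphism of
$H\times\R^3$ onto an open subset of $G$. In these coordinates the Haar
measure of $G$ is invariant under the left translations in $h$ and the
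translations in $x$. So it equals $dh\,dx$, where $dh$ is a left Haar measure
on $H$. Note also that
$$
s_Rh_{A,y}s_R^{-1}=h_{A,y/R}.
$$

Fix $\varepsilon>0$. By the last formula and the uniform continuity of $F$,
there is a neighbourhood of the identity in $H$ on which
$$
|F(s_Rhs_R^{-1}w)-F(w)|\le\varepsilon,\qquad w\in X,\ R\ge1.
$$
Choose a non-negative $\chi\in C_c(H)$ supported there, with
$\int\chi\,dh=1$. Define $\theta\in C_c(G)$ by
$\theta(h\tau_x)=\chi(h)\psi(x)$, and by zero elsewhere. Then
\begin{equation}\label{thick}
\Bigl|\int_G\theta(g)F(s_Rgz)\,dg-\int_{\R^3}\psi(x)F(s_R\tau_xz)\,dx\Bigr|
\le\varepsilon\|\psi\|_{L^1}.
\end{equation}
For $z=g_0\Gamma$ and $w=g\Gamma$ put
$\theta_z(w)=\sum_{\gamma\in\Gamma}\theta(g\gamma g_0^{-1})$. This function
is continuous on $X\times X$. Unfolding the sum, we get
$$
\int_G\theta(g)F(s_Rgz)\,dg=\int_X\theta_z(w)F(s_Rw)\,d\mu(w),
\qquad \int_X\theta_z\,d\mu=\int_{\R^3}\psi\,dx .
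$$
The set $\{\theta_z:z\in X\}$ is compact in $L^2(\mu)$, and weak convergence
of a bounded family is uniform on compact sets. By the Howe--Moore theorem,
the first integral in \eqref{thick} therefore tends to
$\int\psi\,dx\int F\,d\mu$ uniformly in $z$. Since $\varepsilon$ is
arbitrary, \eqref{goal} follows.
\end{proof}

We call $\varphi$ a \emph{weight} if it is a non-negative Riemann integrable
function with compact support in $\R^3\setminus\{0\}$. Given a weight
$\varphi$ and $g\in G$, we define a measure on $\R^3$ by
$$
\lambda_{g,\varphi}(E)=\sum_{p=(v,m)\in gP}\varphi(v)\,|\ell(p)\cap E| .
$$
It is locally finite by \eqref{axis} and Lemma~\ref{larith}. We write
$\lambda_\varphi$ when $g$ is the identity.

\begin{proposition}\label{pcount}
For every weight $\varphi$, uniformly in $g\in G$ and $x\in\R^3$,
$$
\lim_{R\to\infty}\frac{\lambda_{g,\varphi}(B(x,R))}{|B(x,R)|}
=I(\varphi):=c\int\varphi(v)|v|\,dv .
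$$
\end{proposition}

\begin{proof}
Replacing $g$ by $\tau_{-x}g$ and using \eqref{equiv}, we may assume that
$x=0$. Approximating $\varphi$ from above and from below, we may also assume
that it is continuous. Choose a continuous $\eta\ge0$ supported in $B(0,1)$,
with integral $1$, and set
$$
f(p)=\varphi(v)\int_{\ell(p)}\eta ,
$$
the integral being taken with respect to length. Then $f\in C_c(Y)$, and
Lemma~\ref{lmean} gives $\int\widehat f\,d\mu=I(\varphi)$. By \eqref{equiv},
$$
\widehat f(\tau_xg\Gamma)=\int\eta(y+x)\,d\lambda_{g,\varphi}(y).
$$
Consequently,
$$
\int_{B(0,R-1)}\widehat f(\tau_xg\Gamma)\,dx\le\lambda_{g,\varphi}(B(0,R))
\le\int_{B(0,R+1)}\widehat f(\tau_xg\Gamma)\,dx,
$$
and we apply Lemma~\ref{lhoro} to $F=\widehat f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Proposition~\ref{psep} gives \eqref{sep}. In \eqref{iso} we may assume that
$\Phi\ge0$. We apply Proposition~\ref{pcount} to the weight which equals
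$\Phi(v/|v|)$ for $1\le|v|\le2$ and vanishes elsewhere. This gives
\eqref{iso} with
$$
\rho=4\pi c\int_1^2r^3\,dr=15\pi c>0 .
$$

We turn to the last assertion. Let
$$
W=\{v\in\R^3:\ v_1^2+v_2^2<1/4,\ 1<v_3<3/2\}.
$$
Note that $1<|v|<2$ on $W$. By Proposition~\ref{pcount}, there is $R_0$ such
that every set $gP$, $g\in G$, contains a point $(\tilde v,\tilde m)$ with
$\tilde v\in W$ whose line meets $B(0,R_0)$. By \eqref{axis},
$|\tilde m|\le C:=2R_0+1$.

By \eqref{equiv}, every image of $\cL$ under a proper rigid motion is one of
the families $\cL_g$. So it suffices to treat the point $x=0$ and the
direction $e_3$ for an arbitrary $\cL_g$. Given $R\ge C$, set
$A=\diag(R/C,R/C,1)$, and find $(\tilde v,\tilde m)$ as above in $d_AgP$.
Then
$$
p=(v,m)=(A^{-1}\tilde v,A\tilde m)\in gP .
$$
We have $v\in W$, so that $\ell(p)\in\cL_g$. The angle between $v$ and $e_3$
is at most $C/(2R)$. Finally, by \eqref{axis},
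$\dist(0,\ell(p))\le|m|/|v|<R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
For $n=3$ this is Theorem~\ref{t1}. Let $n\ge4$. In this proof $p=(v,m)$ runs
over the points of $P$ with $1\le|v|\le2$, all weights vanish outside this
shell, and $\Phi\ge0$ is even and continuous on $S^{n-1}$. The flats
$$
\Pi_p=\ell(p)\times\R^{n-3}\subset\R^n
$$
have dimension $n-2$, and their mutual distances exceed $3$. By \eqref{few},
only $O(R^2)$ of them meet a ball $B=B(x,R)\subset\R^n$. Let $x'$ be the
projection of $x$ to $\R^3$. By Fubini's theorem and
Proposition~\ref{pcount},
\begin{equation}\label{flats}
\begin{split}
\sum_p\varphi(v)|\Pi_p\cap B|
&=\int_{\{z\in\R^{n-3}:|z|<R\}}
\lambda_\varphi\bigl(B(x',\sqrt{R^2-|z|^2})\bigr)\,dz\\
&=(I(\varphi)+o(1))|B|,\qquad R\to\infty,
\end{split}
\end{equation}
uniformly in $x$. We will place the lines inside these flats.

Suppose first that $n=4$. Let $\alpha:[1,2]\to[-\pi/2,\pi/2]$ be the
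increasing homeomorphism which takes the measure $\frac4{15}r^3\,dr$ to
$\frac2\pi\cos^2\alpha\,d\alpha$, and set
$$
e(v)=\Bigl(\frac{v}{|v|}\cos\alpha(|v|),\ \sin\alpha(|v|)\Bigr)\in S^3.
$$
The map $e$ takes the measure $c|v|\,dv$ on the shell to $\rho\sigma$. We fill
the plane $\Pi_p$ with lines parallel to $e(v)$, spaced $3$ apart. Their
total length in $B$ is $\frac13|\Pi_p\cap B|+O(R)$, and the errors add up to
$O(R^3)$. Hence \eqref{flats} with $\varphi=\Phi\circ e$ shows that the
resulting family is isotropic with intensity $\rho/3$.

Now let $n\ge5$ and $k=n-2$. By induction, we have a family $\mathcal M$ in
$\R^k$ with the required properties and with intensity $\rho_k>0$. Identify
$\Pi_p$ isometrically with $\R\times\R^{k-1}$, so that a unit vector $(t,w)$
corresponds to $(tv/|v|,w)$. In $\Pi_p$ we take those lines of $\mathcal M$
whose directions $(t,w)$ satisfy
\begin{equation}\label{thin}
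15t^2>|v|^4-1 .
\end{equation}
All the lines so obtained are at mutual distances at least $3$. Since
$t\ne0$, a line taken in $\Pi_p$ projects onto $\ell(p)$. Thus lines in
different flats are never parallel, and if $\mathcal M$ has no parallel
lines, then neither has the new family.

Let $\Phi_v(t,w)$ equal $\Phi(tv/|v|,w)$ when \eqref{thin} holds and $0$
otherwise. For $1\le|v|\le2$ set
$\varphi(v)=\int_{S^{k-1}}\Phi_v\,d\sigma$. The function $\Phi$ is uniformly
continuous, and the level sets of $t^2$ on $S^{k-1}$ have measure zero.
Therefore, $\varphi$ is continuous on the shell. For the same reasons, given
$\varepsilon>0$, there are finitely many pairs of even continuous functions,
with integrals differing by at most $\varepsilon$ in each pair, such that
every $\Phi_v$ lies between the two functions of some pair. Applying
\eqref{iso} for $\mathcal M$ to these functions, we see that $\Pi_p$
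contributes
$$
\rho_k\varphi(v)|\Pi_p\cap B|+o(R^k)
$$
to the sum in \eqref{iso}, uniformly in $p$ and $x$. The errors add up to
$o(R^n)$. By \eqref{flats}, the limit in \eqref{iso} exists uniformly and
equals
$$
\rho_kI(\varphi)=\rho_k\rho\int_{S^{k-1}}\int_{S^2}
t^2\,\Phi(t\omega,w)\,d\sigma(\omega)\,d\sigma(t,w)
=\frac{\rho_k\rho}{k}\int_{S^{n-1}}\Phi\,d\sigma .
$$
In the first equality we used that the integral of $r^3$ over the set
$\{r\ge1:r^4-1<15t^2\}$ is $15t^2/4$. The second one is integration in polar
coordinates with respect to the first three variables of $\R^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Choose $\delta>0$ so small that
$$
r(u):=\bigl(1+\delta(1+|u|^2)^2h(u)\bigr)^{1/4}\le2,\qquad u\in\R^2 .
$$
For $v_3\ne0$ set $u(v)=(v_1/v_3,v_2/v_3)$. We enumerate the points $p\in P$
with $v_3\ne0$ and $1\le|v|\le r(u(v))$, and write their lines as
$$
\{(\xi_j+tu_j,t):t\in\R\},\qquad u_j=u(v).
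$$
By Proposition~\ref{psep}, the velocities $u_j$ are distinct and the
particles always stay at distances larger than $3$.

Let $E\subset B(0,L)$. Consider the weight $\varphi$ which equals
$|v_3|/|v|$ when $v_3\ne0$, $u(v)\in E$ and $1\le|v|\le r(u(v))$, and
vanishes elsewhere. On each of the two hemispheres the area element is
$(1+|u|^2)^{-3/2}du$, and $|v_3|/|v|=(1+|u|^2)^{-1/2}$. Hence
$$
I(\varphi)=2c\int_E\frac{r(u)^4-1}{4(1+|u|^2)^2}\,du
=\kappa\int_Eh(u)\,du,\qquad\kappa=\frac{c\delta}2 .
$$
The measure $\lambda_\varphi$ is the sum of the measures $dt$ on the
trajectories with $u_j\in E$.

Fix $x\in\R^2$ and $t\in\R$, and denote by $N(R)$ the cardinality in the
statement. Given $T>0$, consider
$$
J(R)=\frac3{4\pi T^3}\int_{B(x,R)}\lambda_\varphi\bigl(B((y,t),T)\bigr)\,dy,
$$
where the integration is over a disc in $\R^2$. Each trajectory with
$u_j\in E$ contributes to $J(R)$ a number in $[0,1]$. This number is $1$ if
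$|\xi_j+tu_j-x|<R-(1+L)T$, and it is $0$ if $|\xi_j+tu_j-x|\ge R+(1+L)T$.
Thus
$$
J(R-(1+L)T)\le N(R)\le J(R+(1+L)T).
$$
By Proposition~\ref{pcount}, $J(R)/(\pi R^2)\to I(\varphi)$ as $T\to\infty$,
uniformly in $x$, $t$ and $R$. It remains to let first $R$ and then $T$ tend
to infinity.
\end{proof}

We finish with three remarks.

\begin{remark}\label{rsharp}
Every isotropic family of lines in $\R^3$ with intensity $\rho>0$ contains
pairs of distinct lines $\ell,\ell'$, making arbitrarily small angles, for
which
$$
\dist(\ell,\ell')\cdot\sin\angle(\ell,\ell')\le C_0\rho^{-1/2},
$$
where $C_0$ is an absolute constant.
\end{remark}

\begin{proof}
A line meets $B(0,R)$ in length at most $2R$. So for large $R$ at least
$\rho R^2$ lines of the family meet this ball. Two of them make an angle
$O(\rho^{-1/2}R^{-1})$, and their distance is at most $2R$.
\end{proof}

\begin{remark}
There is a line process in $\R^3$ of positive intensity which is invariant
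under all proper rigid motions, is mixing under translations, and whose
lines are at mutual distances larger than $3$.
\end{remark}

\begin{proof}
The family $\cL_g$ depends only on $g\Gamma$. Choose this point at random
according to $\mu$. The invariance follows from \eqref{equiv}, the mixing
from the Howe--Moore theorem applied to $\tau_x$, and the separation from
Proposition~\ref{psep}. By Lemma~\ref{lmean}, the intensity is $\rho$.
\end{proof}

\begin{remark}
We have not estimated the constant $c$, and we do not know the largest
possible density of an isotropic cylinder packing of $\R^3$. Neither do we
know whether parallel lines can be avoided in Theorem~\ref{t2} for even $n$.
By the induction step in its proof, it would be enough to do this for $n=4$.
\end{remark}

\end{document}
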